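\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\newcommand{\E}{\mathbb E}
\title{The eigenvalue region of doubly stochastic matrices\\ of order at least 300}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let \(D_N\) be the set of eigenvalues of doubly stochastic matrices of order \(N\), and let
\(U_N\) be the union of the polygons spanned by the \(k\)th roots of unity, \(k\le N\). We prove
that \(D_N=U_N\) for every \(N\ge300\). This was known for \(N\ge450\), by a computer-assisted
proof. We order the coordinates of an eigenvector by modulus. A gap between consecutive moduli
puts the eigenvalue in a polygon, provided the moduli before it are not too uneven. The Farey
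neighbours of the argument show that the moduli cannot become uneven before such a gap
occurs. The orders \(7\le N\le299\) remain open.
\end{abstract}

\section{Introduction}

A nonnegative square matrix is doubly stochastic when all its row and column sums equal one.
Write \(D_N\) for the set of all eigenvalues of such matrices of order \(N\), and put
\[
 \Pi_k=\conv\{e^{2\pi ij/k}:0\le j<k\},\qquad U_N=\Pi_1\cup\dots\cup\Pi_N .
\]
Mixing the powers of a \(k\)-cycle produces every point of \(\Pi_k\), so \(U_N\subseteq D_N\).

Suppose that \(Av=zv\), that \(N\ge3\), and that all coordinates of \(v\) have modulus one. Take
\(\eta\) with \(\eta^N=-1\). For a permutation \(P\), the numbers \(\bar\eta v_{P(i)}/v_i\) have
product \(-1\), so their real parts add up to at most \(N\cos(\pi/N)\). Averaging over a
decomposition of \(A\) into permutations gives \(\Re(\bar\eta z)\le\cos(\pi/N)\), that is,
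\(z\in\Pi_N\). An eigenvector with \(N-1\) coordinates on the circle and one at the origin can
give a point of \(\Pi_{N-1}\) instead. Can coordinates between the circle and the origin give
anything new?

\begin{theorem}\label{thm:main}
For every \(N\ge300\) we have \(D_N=U_N\).
\end{theorem}

Perfect and Mirsky raised the question of equality and settled the orders up to three \cite{pm}.
Equality holds in order four \cite{lpk} and fails in order five \cite{mr}. Harlev, Johnson and
Lim found numerical evidence for it in orders six to eleven \cite{hjl}. Bouthat, Mashreghi and
Morneau-Gu\'erin announced that \(z\in\Pi_N\) when the coordinates are in convex position
\cite{bmm}.

Verbeken and Ginis proved for each \(N\) that \(D_N\) and \(U_N\) agree near the roots of unity
and in an annulus \(|z|>r_N\), with no estimate for \(r_N\) \cite{vglocal}. In \cite{vglarge} they
proved \(D_N=U_N\) by hand for \(N\ge10^{30}\), and by computer for \(N\ge450\) and \(N=6\). They
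also determined \(D_5\). Theorem~\ref{thm:main} settles the \(150\) orders \(300\le N\le449\), in
which one may now take \(r_N=0\). It does not rely on the computer verification in \cite{vglarge}.
Its numerical part consists of maxima and integrals of explicit functions of one variable,
listed in Section~\ref{sec:moduli}. The statement one would like is \(D_N=U_N\) for all
\(N\ne5\). We do not prove this. Below order \(300\) our lower bounds for the moduli soon become
too weak for Lemma~\ref{lem:gap}.

Our framework comes from \cite{vglarge}. That paper takes the outer coordinates up to a gap,
attaches a winding integer to each permutation of them, and compares two permutations by
Fourier series on a long cycle, controlling the reverse mode by the second moment. It also counts
coordinates between concentric circles. Summing the eigenvector equation over selected rows is
the method of \cite{vglocal}. The invariant polygon is due to Dmitriev and Dynkin \cite{dd}, and
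Farey neighbours enter as in the theorem of Karpelevi\v c \cite{karp}. The estimate on a cycle is
a stable form of the discrete Wirtinger inequality \cite{ftt}.

We add two things. A connectedness argument selects the two permutations, which allows a gap
of about \(10/h\) after \(h\) coordinates of quite unequal moduli. The hand proof in
\cite{vglarge} needs a gap of \(5000/h\) and moduli within half a percent of their mean. We also
bound each gap separately, in terms of the probability that a permutation crosses it and the
loss of modulus that such crossings cause.

\section{The argument of the eigenvalue and the outer coordinates}\label{sec:outer}

From now on \(N\ge300\), \(A\) is doubly stochastic, \(Av=zv\) with \(v\ne0\), and
\(z=re^{2\pi it}\notin U_N\). We seek a contradiction. Put \(\rho_i=|v_i|\), and relabel and scale so
that \(1=\rho_1\ge\dots\ge\rho_N\). By Birkhoff's theorem there is a random permutation \(P\) with
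\(\E Pv=zv\), where \((Pv)_i=v_{P(i)}\) and \(P(i)=j\) has probability \(A_{ij}\). In particular
\(r\le1\).

\subsection{Farey neighbours}

The number \(t\) is not a fraction with denominator at most \(N\). Let \(p/q<t<p'/s\) be its
neighbours among these fractions, so \(p'q-ps=1\) and \(q+s>N\). After conjugation we may assume
\(q<s\). The numerical range of a permutation matrix of order \(h\) lies in \(\conv U_h\), and the
two sides of \(\Pi_h\) at \(1\) support this set. Hence \(q=1\) would give \(z\in\Pi_N\), and so
\(q\ge2\). Put
\[
 \delta=qt-p,\qquad \delta'=p'-st,\qquad M=q\lfloor N/q\rfloor,\qquad \sigma=2\pi^2\delta/q .
\]
Then \(s\delta+q\delta'=1\), and \(M,s\ge\max(q,N-q+1)>N/2\). The letter \(\mu\) denotes any
number with \(N/2\le\mu\le\min(M,s)\).

Let \(\|x\|\) be the distance from a real \(x\) to the nearest integer, and put
\[
 u_h=\|ht\|,\qquad \varepsilon_h=u_h(1-u_h)/h^2,\qquad \varepsilon=\min_{100\le h\le N}\varepsilon_h .
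\]
With \(\alpha=\pi/h\), the condition \(z\notin\Pi_h\) reads \(r>\cos\alpha/\cos((1-2u_h)\alpha)\).
Integrating the tangent gives
\begin{equation}\label{eq:r}
 1-r\le-\log r\le1.0004\cdot2\pi^2\varepsilon .
\end{equation}

\begin{lemma}\label{lem:farey}
\textup{(a)} We have \(\delta\ge\varepsilon qM\), \(\delta'\ge\varepsilon s^2\) and
\(\varepsilon\le1/(2q\mu^2)\).

\textup{(b)} If \(0<\ell<q\), then \(\|\ell t\|\ge\varepsilon N^2/2\) and \(\|\ell t\|\ge1/q-1/\mu\).

\textup{(c)} If \(j\le j'\le N\) and \(q\mid j'-j\), then
\(2\pi^2j(\varepsilon_j-\varepsilon_{j'})\ge\sigma(1-j/j')\).
\end{lemma}
\begin{proof}
Part (a) follows from \(s\delta+q\delta'=1\) and
\begin{equation}\label{eq:Ms}
 \varepsilon_M=\frac\delta q\Big(\frac1M-\frac\delta q\Big),\qquad
 \varepsilon_s=\frac{\delta'(1-\delta')}{s^2}.
\end{equation}
For integers \(\ell,k\) there are integers \(a,c\) with
\begin{equation}\label{eq:lattice}
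 \ell=aq-cs,\qquad \ell t-k=a\delta+c\delta' .
\end{equation}
If \(0<\ell<q\), then \(ac>0\), so \(\|\ell t\|\ge\delta+\delta'\ge\varepsilon(q^2+s^2)\ge\varepsilon N^2/2\).
The other bound in (b) holds because \(\ell t=\ell p/q+\ell\delta/q\).

For (c), let \(c\in[0,q)\) be the residue of \(jp\) modulo \(q\). No fraction with denominator
at most \(N\) lies in \((p/q,t]\), so the fractional part of \(jt\) is \((c+j\delta)/q\). Thus
\(\varepsilon_j=q^{-2}(c/j+\delta)((q-c)/j-\delta)\). As a function of \(1/j\) this has derivative
\(\delta/q+2cq^{-2}((q-c)/j-\delta)\ge\delta/q\).
\end{proof}

Put \(\lambda=q\varepsilon/\delta\), \(X=s\delta\) and \(Y=1-X\). By \eqref{eq:Ms},
\begin{equation}\label{eq:lambda}
 \mu\lambda\le1-\mu\delta/q,\qquad \mu\lambda\le Y(1-Y/q)/X,\qquad \mu\delta\le X .
\end{equation}
Use the first bound for \(X\le1/2\). For \(X\ge1/2\) use the second, with the identity
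\(X+Y(1-Y/q)/X=1+(1-1/q)Y^2/X\). In both cases
\[
 n_*:=\frac1{1.002(\lambda+\delta)}\ \ge\ n_0:=\frac{2q\mu}{1.002(3q-1)}\ \ge\ 0.665\mu .
\]

\subsection{The convex hull}

\begin{lemma}\label{lem:hull}
The convex hull of the coordinates has at least \(n_*\) vertices. The angles \(\gamma_a\) between
consecutive vertices, seen from \(0\), satisfy \(\sum\gamma_a^2\le4\pi^2/n_*\). Each vertex has
modulus at least \(1-w\), where
\[
 w=\min\{5N/n_0^2,\ 20/(qn_0)+0.002\}.
\]
\end{lemma}
\begin{proof}
The hull is mapped into itself by \(z\), so it has \(0\) in its interior. Put
\(\beta=\arctan(\pi/n_*)\). Since \(\delta<1/150\) and \(-q\log r<0.00044\), \eqref{eq:r} gives
\begin{equation}\label{eq:beta}
 r^{-q}\le\cos2\pi\delta+\tan\beta\,\sin2\pi\delta .
\end{equation}
Number the vertices counterclockwise and call their moduli \(R_a\). Let \(\beta_a\) be the angle
from vertex \(a\) to the outward normal of the next edge. Multiplication by \(z^q\) keeps the
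vertex inside, so \(r^q\cos(\beta_a-2\pi\delta)\le\cos\beta_a\). Hence \(\beta_a\le\beta\) and
\[
 R_a/R_{a+1}=\cos\gamma_a+\tan\beta_a\sin\gamma_a\le\cos(\gamma_a-\beta)/\cos\beta .
\]
Multiply these inequalities. As \(-\log\cos\sqrt y\) is increasing and convex, the mean of
\((\gamma_a-\beta)^2\) is at most \(\beta^2\). Thus \(\sum\gamma_a^2\le4\pi\beta\), and
Cauchy--Schwarz gives the number of vertices. Also \(R_a\ge\cos^N\beta\), which is the first bound
for \(w\).

Along the boundary, the logarithm of the modulus decreases at rate at most \(\tan\beta\) with the
argument. Every direction is at most \(2\pi(1/q+\delta)\) ahead of one of the points \(z^kv_1\),
\(0\le k<q\). This gives the second bound.
\end{proof}

Let \(n_1\) be the least integer such that every vertex occurs among \(v_1,\dots,v_{n_1}\). Then
\(n_1\ge n_*\) and \(\rho_{n_1}\ge1-w\).

\section{Permutations that cross a circle}\label{sec:cross}

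A permutation is \emph{closed at level \(h\)} if it maps \(\{1,\dots,h\}\) onto itself. Let
\(\phi_h\) be the probability that \(P\) is not closed at \(h\), and let \(\Phi_h\ge\phi_h\) be the
expected number of \(i\le h\) with \(P(i)>h\). Write \(\Delta_h=\rho_h-\rho_{h+1}\) for the gap at
level \(h\), and \(\tau_i\) for the angle from \(zv_i\) to \(v_{P(i)}\). Row \(i\) says that
\(\E\rho_{P(i)}e^{i\tau_i}=r\rho_i\). Therefore
\[
 k_i:=\E\rho_{P(i)}(1-\cos\tau_i)=\E\rho_{P(i)}-r\rho_i\ge0 .
\]
The expected loss of modulus in the first \(h\) rows is
\begin{equation}\label{eq:loss}
 \Lambda_h:=\sum_{i\le h}(\rho_i-\E\rho_{P(i)})=\sum_{i\le h}\big((1-r)\rho_i-k_i\big)\ge\Phi_h\Delta_h .
\end{equation}
To bound a gap we therefore bound \(\phi_h\) from below and \(\Lambda_h\) from above.

\subsection{The angles of a closed permutation}

\begin{lemma}\label{lem:angle}
Let \(h\ge100\) and \(h\rho_h^2\ge48\). Put \(\Psi=\sum_{i\le h}\rho_i\), \(L=\sum_{i\le h}\rho_i^{-1}\) and
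\(b=1.001\varepsilon L\Psi\). If \(0<u\le u_h\) and \(u\le\xi\le1/2\), then
\[
 \frac{2\pi^2\xi^2}{L}\,\phi_h\ge\Lambda_h+0.9996\,\frac{2\pi^2}{L}\big(u(2\xi-u)-b\big).
\]
\end{lemma}
\begin{proof}
For \(0\le\psi\le\pi\), choose \(y=y(\psi)\) so that the angles \(x_i(\psi)=\arcsin(y/\rho_i)\),
\(i\le h\), add up to \(\psi\). Since \(y/\rho_i<0.046\), we have \(0.9996\psi/L\le y\le\psi/L\). Put
\[
 I(\psi)=\sum_{i\le h}\rho_i(1-\cos x_i(\psi))=\int_0^\psi y .
\]
Any angles \(x_i\in[-\pi,\pi]\) with \(\sum|x_i|\ge\psi\) satisfy \(\sum\rho_i(1-\cos x_i)\ge I(\psi)\).
This follows from convexity if all \(|x_i|\le\pi/2\), and from \(\rho_h>I(\pi)\) otherwise.

For closed \(P\) we have \(\sum_{i\le h}\tau_i\equiv-2\pi ht\) modulo \(2\pi\). Put
\(b_i=\pm x_i(2\pi\max(0,\xi-u_h))\), with a common sign chosen so that \(\sum(\tau_i-b_i)\) is then
at least \(2\pi\xi\) away from \(2\pi\mathbb Z\). It follows that
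\[
 (1-\phi_h)I(2\pi\xi)\le\E\sum_{i\le h}\rho_{P(i)}(1-\cos(\tau_i-b_i))
 \le\sum_{i\le h}k_i+I(2\pi(\xi-u)).
\]
Now use the bounds on \(y\), \eqref{eq:loss} and \eqref{eq:r}.
\end{proof}

A permutation closed at two nearby levels has a short cycle between them. Such a cycle cannot
follow the rotation by \(z\).

\begin{lemma}\label{lem:window}
Take \(k\le q\) consecutive levels \(j\), all with \(\rho_j\ge\rho_*>0\), and let \(q<\mu\). Then
\[
 \sum_j(1-\phi_j)\le1+\theta\,\frac{k-1}{q-1},\qquad
 \theta=\frac{4.94(q-1)N}{\rho_*q\mu^2\sin^2(\pi/q-\pi/\mu)} .
\]
\end{lemma}
\begin{proof}
If \(P\) is closed at \(j\) and \(j+\ell\), then \(\prod_{j<i\le j+\ell}e^{i\tau_i}=e^{-2\pi i\ell t}\).
Hence \(\sum|e^{i\tau_i}-1|\ge2\sin\pi\|\ell t\|\) over these rows. By Cauchy--Schwarz and
Lemma~\ref{lem:farey}(b), they contribute at least \(2\rho_*\sin^2(\pi/q-\pi/\mu)/(k-1)\) to
\(\sum\rho_{P(i)}(1-\cos\tau_i)\). Each closed level after the first gives such a block of rows.
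The expected total is at most \((1-r)N\le9.88N/(q\mu^2)\).
\end{proof}

\subsection{The loss for small denominators}\label{sec:loss}

Let \(q\le21\). Put
\[
 \kappa=\frac{q-1}{300},\qquad \mu=(1-\kappa)N,\qquad
 \eta=\frac{n_0}N=\frac{2q(1-\kappa)}{1.002(3q-1)},\qquad c=\frac{70}{300\eta^2}.
\]
For these \(q\) we evaluate \(w\) and \(\theta\) at \(N=300\), where they are largest. Then
\(w\le0.031\) and \(w+c(1-\eta)\le0.225\). Let \(n\) be the first level from \(n_1\) on with
\(\Delta_n\ge70/n_0^2\), or \(n=N\) if there is none. Put \(a=n/N-\eta\) and
\[
 g(y)=\frac{1.88a+0.002}{\eta}+\frac{1.002(2q-1)}{2q(1-\kappa)}\,(y-\eta-a).
\]

\begin{lemma}\label{lem:loss}
For \(n\le j<N\) we have \(\Lambda_j\le\sigma g(j/N)\) and \(\Lambda_j\le\pi^2g(j/N)/(q\mu)\).
\end{lemma}
\begin{proof}
Run the Markov chain with matrix \(A\) from \(i\le n\). Stop at the time \(T\) when it first leaves
\(\{1,\dots,n\}\), or at \(T=q\) if it has not left by then. Let \(Z_i\) be \(z^{q-T}\) times the
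coordinate reached, and let \(e_i\) be the probability of leaving. Then \(\E Z_i=z^qv_i\). As the
column sums are one, each state has total probability at most one at each time, summed over
the starting points. Hence \(\sum e_i\le q\Phi_n\) and
\[
 \sum_{i\le n}\E|Z_i|\le r^q\sum_{i\le n}\rho_i+(1+\dots+r^{q-1})\sum_{i\le n}k_i
 \le\sum_{i\le n}\rho_i-qr^q\Lambda_n .
\]

Order \(v_1,\dots,v_n\) by argument, and let \(2\pi x_i/n_*\) be the angle from \(v_i\) to its
successor. Then \(\sum x_i=n_*\), and \(\sum x_i^2\le n_*\) by Lemma~\ref{lem:hull}. Thus
\(\sum(1-x_i)^2\le\sum(1-x_i)=n-n_*\). Put \(x_i'=\min(x_i,2)\) and \(\gamma=\pi x_i'/n_*\). Unless the
chain has left, \(Z_i\) avoids the open sector of angle \(2\gamma\) ahead of \(v_i\). Projection
onto its bisector gives
\[
 r^q\rho_i\cos(\gamma-2\pi\delta)\le\cos\gamma\,\E|Z_i|+(1-\cos\gamma)e_i .
\]
Divide by \(\cos\gamma\), use \eqref{eq:beta}, and add over \(i\). We obtain
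\begin{equation}\label{eq:saw}
 \Lambda_n\le\frac{\pi\sin2\pi\delta}{qn_*}\sum_{i\le n}\rho_i(1-x_i')+\frac{20}{n_0^2}\,\Phi_n .
\end{equation}
The last term is at most \(2\Lambda_n/7\), by \eqref{eq:loss} and the choice of \(n\).

The depths \(d_i=1-\rho_i\) satisfy \(d_i\le w+70(i-n_*)_+/n_0^2\le0.225\) for \(i\le n\). So
\(\sum d_i^2\le0.0196(n-n_*)+0.0012N\). Checking \(x_i\le1\), \(1\le x_i\le2\) and \(x_i\ge2\) in turn
shows that
\[
 \rho_i(1-x_i')\le(1-x_i)+(1-x_i)^2/3.1+0.775d_i^2 .
\]
Insert this in \eqref{eq:saw}. After level \(n\) the loss grows by at most
\(1-r\le1.002\sigma\lambda\) per level, by \eqref{eq:loss}. Hence \(\Lambda_j\le\sigma\Sigma\), where
\[
 \Sigma=1.002(1.88n+0.002N)(\lambda+\delta)-1.88+1.002\lambda(j-n).
\]
At \(\mu\delta=1/2\) and \(\mu\lambda=1-1/(2q)\) this is \(g(j/N)\). We must show that \(\Sigma\) and
\(2\mu\delta\Sigma\) are both at most this value.

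For \(X\le1/2\), insert the first bound of \eqref{eq:lambda}. The result increases with \(\delta\),
and \(\mu\delta\le1/2\). For \(X\ge1/2\) the other bounds give
\[
 X\Sigma\le(C-1.88)X+C(1-1/q)Y^2+1.002Y(1-Y/q)(j-n)/\mu ,
\]
with \(C=1.002(1.88n+0.002N)/\mu<2.1\). The last term is largest at \(X=1/2\). The rest is convex
in \(X\) and is larger at \(1/2\) than at \(1\). Thus \(2X\Sigma\le g(j/N)\), which gives both bounds.
\end{proof}

\section{A gap after the outer coordinates}\label{sec:gap}

Put \(\nu_h=h^{-1}\sum_{i\le h}(\rho_i-1/\rho_i)^2\) and \(\omega=h^{-1}\sum_{i\le h}\rho_i^2\).
Auxiliary letters introduced in this section are local to it.

\begin{lemma}\label{lem:gap}
Let \(140\le h\le N\), with \(h\ge0.97N\) if \(q=2\). Suppose that \(h\rho_h^2\ge48\), \(\omega\ge0.78\)
and \(\nu_h\le0.18\). Then \(h<N\), and
\[
 \rho_h^2-\rho_{h+1}^2<9.88(1+\nu_h)/h<11.7/h .
\]
\end{lemma}

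Suppose that the conclusion fails. Sums and norms are now taken over \(i\le h\), and
\(\langle x,y\rangle=\sum\bar x_iy_i\). From \(\E\|Pv\|^2\ge r^2\|v\|^2\) and the gap we get
\(\Phi_h\le4\varepsilon h^2\). Summing the row equations, and the identities
\(\E(v_{P(i)}-zv_i)^2=\E v_{P(i)}^2-z^2v_i^2\), gives
\[
 |1-z|\,\Big|\sum v_i\Big|\le2\Phi_h,\qquad |1-z^2|\,\Big|\sum v_i^2\Big|\le2\Phi_h+(1-r^2)h .
\]
Since \(|1-z^\ell|\ge3.99\|\ell t\|\) for \(\ell=1,2\), Lemma~\ref{lem:farey}(b) yields
\begin{equation}\label{eq:moments}
 \Big|\sum v_i\Big|\le h/40,\qquad \Big|\sum v_i^2\Big|\le h/20 ,
\end{equation}
except for the second bound when \(q=2\). In that case the same identity over all \(N\) rows bounds
the full sum of squares by \((1-r^2)N/(3.99\delta)<5\), and \(5+N-h\le h/20\).

Rescale \(v\) so that \(\|v\|^2=h\). Then \(48/h\le|v_i|^2\le1/\omega\) for \(i\le h\). The vector
\(f=v-1/\bar v\) is orthogonal to \(v\). Write \(\|f\|^2=h\nu\), so that \(\sum|v_i|^{-2}=h(1+\nu)\) and
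\begin{equation}\label{eq:nu}
 \nu=\omega(2+\nu_h-\omega)-1\le\min(\nu_h,\ 0.58\omega-0.36).
\end{equation}
Put \(S_1=|\sum v_i|/h\), \(S_2=|\sum v_i^2|/h\), \(\alpha=\pi/h\) and \(G=2\sin\alpha\).

\subsection{Two permutations with different winding}

There is an \(\eta\) with \(\eta^h=-1\) and \(\Re(\bar\eta z)>\cos\alpha\). The endpoints of this side
of \(\Pi_h\) are \(\zeta_\pm=\eta e^{\pm i\alpha}\). For \(|b|\le\tan\alpha\) define
\begin{align*}
 F_b(P)&=2h\cos\alpha-2\Re\langle v+ibf,\bar\eta Pv\rangle\\
 &=\|\bar\eta Pv-v-ibf\|^2+(h-\|Pv\|^2)-h(2-2\cos\alpha+b^2\nu).
\end{align*}
Its expectation is negative, so for each \(b\) some \(P\) has \(F_b(P)<0\). The subtracted term is
below \(9.88(1+\nu)/h\). Hence such a \(P\) is closed at \(h\), and \(\|\bar\eta Pv-v\|\le4.75/\sqrt h\).
Taking \(b=0\), we see from the numerical range that \(\zeta_\pm\ne1\).

If \(|x|^2,|x+e|^2\ge48/h\) and \(|e|^2\le25.6/h\), the segment from \(x\) to \(x+e\) stays at
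distance at least \(\sqrt{41.6/h}\) from zero. Integration along it gives
\begin{equation}\label{eq:log}
 |e/x-\log(1+e/x)|\le h|e|^2/89 .
\end{equation}
The sum \(\sum\log(\bar\eta v_{P(i)}/v_i)\) is an odd multiple of \(i\pi\). By \eqref{eq:log} and
Cauchy--Schwarz its modulus is below \(3\pi\). So it equals \(\pm i\pi\), and we call this sign the
sign of \(P\). With this sign put
\[
 e=\bar\zeta_\pm Pv-v,\qquad D=\|e\|^2,\qquad I=\Im\langle v,e\rangle,\qquad J=\sum e_i/v_i .
\]
We have \(\sum\log(1+e_i/v_i)=0\), so \(|J|\le hD/89\) by \eqref{eq:log}. Write
\(b=(\lambda_+-\lambda_-)\tan\alpha\) with \(\lambda_++\lambda_-=1\). Since \(\Re\langle v,e\rangle=-D/2\),
\begin{equation}\label{eq:F}
 F_b(P)=(\cos\alpha\pm b\sin\alpha)D\pm2G\lambda_\mp I+2b\,\Im(e^{\pm i\alpha}J).
\end{equation}
If we substitute \(I=\Im\langle f,e\rangle+\Im J\), the terms in \(J\) combine to
\(\pm G(\Im J+b\Re J)\). In either form they are at most \(0.071D\) in modulus. Thus \(F_b(P)<0\)
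implies
\begin{equation}\label{eq:D}
 0.928D<\pm2G\lambda_\mp I,\qquad D\le4.65\lambda_\mp^2\nu hG^2 .
\end{equation}

At \(b=\tan\alpha\) the sign is therefore negative, and at \(b=-\tan\alpha\) it is positive. For each
sign, the values of \(b\) at which it occurs form an open set. The two sets cover the interval, so
they meet. Fix a common \(b\) and permutations \(P_+,P_-\) of the two signs, regarded as matrices of
order \(h\). Put \(T=P_-^{-1}P_+\) and
\[
 E=\frac{\|Tv-v\|^2}{hG^2},\qquad E'=\frac{\|Tv-e^{2i\alpha}v\|^2}{hG^2},\qquad
 K=\frac{D_+/\lambda_-+D_-/\lambda_+}{hG^2}.
\]
By Cauchy--Schwarz and \eqref{eq:D},
\begin{equation}\label{eq:K}
 E'\le(\sqrt{D_+}+\sqrt{D_-})^2/(hG^2)\le K\le4.65\nu .
\end{equation}
Let \(I_T=\Im\langle v+e_-,v+e_+\rangle=I_+-I_-+\Im\langle e_-,e_+\rangle\). Then
\(E-1=E'\cos2\alpha+2I_T\cos\alpha/(hG)\). Add the two expressions \eqref{eq:F} with weights
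\(\lambda_\pm\). The terms in \(J_\pm\) and \(\langle e_-,e_+\rangle\) amount to at most
\[
 \big(0.071|\lambda_+-\lambda_-|+2\alpha\sqrt{\lambda_+\lambda_-}\big)(\lambda_+D_++\lambda_-D_-)
 \le0.0745(\lambda_+D_++\lambda_-D_-).
\]
Dividing by \(\lambda_+\lambda_-hG^2\), we find
\begin{equation}\label{eq:key}
 E-1<E'-0.924K,\qquad\text{and hence}\qquad E<1+0.355\nu<1.064 .
\end{equation}

\subsection{A long cycle}

The arrows \(P_-(i)\to P_+(i)\) of \(T\) turn about the origin through angles that add up to \(2\pi\).
So one cycle of \(T\) makes at least one full turn. Let its length be \(\ell\), and put
\(\beta=h/\ell-1\). For an arrow with angle \(\tau\) write \(y=2\sin(|\tau|/2)\). By \eqref{eq:key},
\(\sum y^2\le0.876\). As \(|\tau|\le y+y^3/21\) in this range, \(\sum y\ge2\pi-0.04\) on the cycle.
Cauchy--Schwarz with the weights \(|v_i|^{-2}\) on the cycle now gives
\[
 E\ge\frac{0.987}{1+\nu-\omega(1-\ell/h)} .
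\]
With \eqref{eq:key} and \eqref{eq:nu} this yields \(\omega(1-\ell/h)\le0.784\omega-0.473\), and so
\(\beta\le\omega-0.545\). In particular all other cycles have length less than \(\ell/2\).

Decompose \(v\) into eigenvectors of \(T\). Let \(m_0\) be the fraction of \(\|v\|^2\) at the eigenvalue
\(1\), let \(m_\pm\) be the fractions at \(e^{\pm2\pi i/\ell}\), and let \(m'\) be the rest. Only the
coordinates off the long cycle and the mean on it contribute to \(m_0\). By \eqref{eq:moments},
\begin{equation}\label{eq:m0}
 m_0\le\frac{h-\ell}{h\omega}+\frac h\ell\Big(\frac{h-\ell}{h\sqrt\omega}+S_1\Big)^2
 \le\frac{1.051\beta}\omega+S_1^2,\qquad S_1^2\le\frac1{1600\omega}.
\end{equation}
Since \(E\ge(1+0.999\beta)^2(1-m_0)\), we get
\[
 (1+0.999\beta)^2(\omega-1.051\beta-0.001)<\omega(0.873+0.206\omega).
\]
For \(0.78\le\omega\le1\) this fails at \(\beta=0.1\) and at \(\beta=\omega-0.545\). The left side is
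concave in \(\beta\), so \(\beta<0.1\).

\subsection{The first Fourier modes}

We now have \(m_0\le1.348\beta+S_1^2\le0.136\) and \(S_2\le0.065\). The inequality
\(E\ge1-m_0+2.99m'\) gives \(m'\le0.067\), and \(E'\ge3.99m_-\) gives \(m_-\le0.21\). The two first
modes are complex conjugates, so expanding \(\sum v_i^2\) gives
\[
 2\sqrt{m_+m_-}\le W:=S_2+m_0+m' .
\]
It follows that \(m_-\le0.031\), then \(m_+\ge0.76\), and then \(m_-\le W^2/3\). If \(\beta<0.02\), the
same steps give \(m_0\le0.028\), \(m'\le0.031\) and \(m_-\le W^2/3.74\).

For \(0\le\theta\le0.3\), evaluate \(E-1-\theta E'\) on each mode. By \eqref{eq:key} and \eqref{eq:K},
\begin{equation}\label{eq:modes}
 1.99\beta(1-m_0)-(1+\theta)m_0+0.29m'-\theta(2+\beta)^2m_-<-(\theta-0.076)K .
\end{equation}
If \(\beta\ge0.02\), take \(\theta=0.1\) and use \(W^2\le S_2^2+0.333(m_0+m')\). The left side is then at
least \(0.17\beta-0.0016>0\), which is impossible. So \(\beta<0.02\). Now take \(\theta=0.3\) and use
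\(W^2\le S_2^2+0.189(m_0+m')\). The coefficients of \(\beta\) and \(m'\) are positive, which leaves
\begin{equation}\label{eq:last}
 0.224K<1.37S_1^2+0.33S_2^2 .
\end{equation}
Since \(P_\pm\) preserve the sum and the sum of squares,
\[
 |1-\zeta_\pm|S_1\le\sqrt{D_\pm/h},\qquad |1-\zeta_\pm^2|S_2\le2\sqrt{D_\pm/h}.
\]
Add over the two signs and use \eqref{eq:K}. If \(\Re\eta\ge0\), then \(S_1^2,S_2^2\le K/8.9\),
because \(\zeta_\pm\ne1\). If \(\Re\eta<0\), then \(S_1^2\le K/3000\), and \(S_2^2\le K/3.9\) unless
\(-1\in\{\eta,\zeta_+,\zeta_-\}\). Both cases contradict \eqref{eq:last}.

\subsection{The sides next to \(-1\)}

If a closed permutation \(P\) has an odd cycle of length \(k>h/2\), its spectrum on that cycle gives
\begin{equation}\label{eq:odd}
 \|Pv+v\|^2\ge4\sin^2\Big(\frac\pi{2k}\Big)\Big(h-\frac{h-k}{0.78}\Big)\ge4h\sin^2\frac\alpha2 .
\end{equation}
Let \(\eta=-1\). Then \(F_0(P)=\|Pv+v\|^2-4h\sin^2(\alpha/2)\) for closed \(P\). If this is negative,
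it is also negative for \(P^{-1}\), which has the opposite sign. We may take these two as \(P_\pm\).
Then \(P^2\) has a cycle longer than \(h/2\), so \(P\) has an odd cycle longer than \(h/2\). This
contradicts \eqref{eq:odd}.

In the remaining case we may assume \(\zeta_-=-1\), by conjugation. If \(P_-\) has an odd cycle
longer than \(h/2\), then \eqref{eq:odd} and \eqref{eq:D} give \(\lambda_+>0.54\). Otherwise each
eigenvalue of \(-P_-\) other than \(1\) has argument at least \(2\alpha\) in modulus. Then
\(I_-\le D_-/(2\tan\alpha)\), and \eqref{eq:D} gives \(\lambda_+>0.46\). In both cases
\(S_2^2\le D_+/(hG^2\cos^2\alpha)\le0.55K\). This contradicts \eqref{eq:last} and proves
Lemma~\ref{lem:gap}. \qed

\section{Lower bounds for the moduli}\label{sec:moduli}

We return to the scale \(\rho_1=1\). For a nonincreasing function \(R:[0,1]\to(0,1]\), put
\(\psi=R+1/R-2\) and
\[
 \mathcal A(y)=\frac1y\Big(\int_0^y\psi+\frac{\psi(y)}{300}\Big).
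\]
Call \(R\) \emph{admissible} if \(\mathcal A(1)\le0.18\), \(\int_0^1R\ge0.784\), and \(xR(x)\ge0.16\)
for \(x\ge0.33\). We will find an admissible \(R\) such that
\begin{equation}\label{eq:claim}
 \rho_i^2\ge R(i/N)\qquad(1\le i\le N).
\end{equation}
The proof is by induction on \(i\). Suppose that the bound holds up to \(h\ge n_0\). Then
\(\nu_h\le\mathcal A(y)\) for every \(y\in[h/N,1]\), and the conditions on the moduli in
Lemmas~\ref{lem:angle} and~\ref{lem:gap} are met. In Lemma~\ref{lem:angle} we also have
\begin{equation}\label{eq:LPsi}
 L\Psi\le(L+\Psi)^2/4\le h^2(1+\nu_h/4).
\end{equation}
So we may use both lemmas at the levels before \(i\) to bound \(\rho_i\).

We measure some parts of the interval \([\rho_i,1]\) by their length, and the others by the
decrease of \(\rho^2\) across them. If the two totals are at most \(d\le1\) and \(F\), then
\begin{equation}\label{eq:dF}
 \rho_i^2\ge(1-d)^2-F ,
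\end{equation}
since a set of length \(d\) accounts for at most \(1-(1-d)^2\). A part of length \(\ell\) can always
be counted in \(F\) as \(2\ell\).

\subsection{Denominators up to \(21\)}

We use the notation of Section~\ref{sec:loss} and the constants \(J,\rho_*,V,d_1,d_2,d_3\) in
Table~\ref{tab}. Put \(x_0=\eta-2\kappa\), \(x_2=1-V-2\kappa\), \(x_1=(x_0+x_2)/2\) and \(x_3=1\). Let
\(d(x)=w\) for \(x\le x_0\), and interpolate linearly with \(d(x_k)=d_k\) for \(k=1,2,3\). Define
\(R=(1-d)^2-F\), where
\[
 F(x)=\frac{11.7J}{q(1-V-\kappa)}\min\{V+q/300,\ (x-x_2)_+\}.
\]
The last three rows of the table bound the values for this explicit function, and
\(\int_0^1R>0.8\) in each case. Thus \(R\) is admissible, \(R\ge\rho_*^2\), and
\(\mathcal A(1-V)\le4V-0.005\). Also \(\theta<J\) in Lemma~\ref{lem:window}. The largest values are
\(\theta<0.84\) at \(q=16\) and \(\theta<1.64\) at \(q=21\).

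\begin{table}[ht]\centering
\begin{tabular}{l|cccccc}
\(q\)&2&3&4&5--7&8--16&17--21\\\hline
\(J\)&1&1&1&1&1&2\\
\(\rho_*\)&0.4&0.4&0.4&0.5&0.6&0.58\\
\(V\)&0.02&0.025&0.025&0.03&0.03&0.036\\
\(d_1\)&0.15&0.15&0.15&0.15&0.12&0.12\\
\(d_2\)&0.39&0.40&0.37&0.33&0.26&0.25\\
\(d_3\)&0.41&0.43&0.405&0.37&0.31&0.30\\\hline
\(R(1)\ge\)&0.188&0.183&0.237&0.28&0.388&0.34\\
\(\mathcal A(1-V)\le\)&0.07&0.093&0.093&0.105&0.105&0.137\\
\(\mathcal A(1)\le\)&0.12&0.17&0.15&0.15&0.13&0.175
\end{tabular}
\caption{Constants for \(q\le21\). Within a column, each \(q\) has its own \(\kappa,\eta,c,w,\theta\).}\label{tab}
\end{table}

Divide the levels into windows of \(q\) consecutive integers, the last one ending at \(N\). A window
ending at \(yN\) is \emph{late} if \(y\ge1-V\), and \emph{early} otherwise. Consider its \(k\) levels in
\([n,i)\). By Lemma~\ref{lem:loss} they all have \(\Lambda_j\le S:=\pi^2g(y)/(q\mu)\), so
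\(\phi_j\Delta_j\le S\).

\paragraph{A single gap.}
In a late window, Lemma~\ref{lem:gap} shows that \(\rho^2\) decreases by at most \(11.7/j\) across
the gap at \(j\). In an early window, use Lemma~\ref{lem:angle} with \(u=u_j\) and \(\xi=1/2\).
Lemma~\ref{lem:farey}(c) gives \(2\pi^2j(\varepsilon_j-\varepsilon)\ge\sigma(1-y)\), and
\(2\pi^2j\varepsilon\le\sigma\) since \(j\le M\). With \(L\ge j\), \eqref{eq:LPsi} and the bound on
\(\mathcal A(1-V)\), we get \(\pi^2\phi_j/(2j)\ge\Lambda_j+\sigma(1-V-y)\). Since
\(\Lambda_j\le\sigma g(y)\), this gives
\begin{equation}\label{eq:B}
 \Delta_j\le\frac{\pi^2}{2j}\,\frac{g(y)}{g(y)+1-V-y}\le B:=\frac{\pi^2g(y)}{2NH}.
\end{equation}
Here \(H\) is the minimum of \((x-\kappa)(g(x)+1-V-x)\) on \([\eta+a,1-V]\). It is attained at an
endpoint.

\paragraph{The gaps in one window.}
Put \(\theta_k=\theta(k-1)/(q-1)\). First let \(J=1\), and let \(\phi\) be the least \(\phi_j\) in the
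window. By Lemma~\ref{lem:window}, the sum of \(1/\phi_j\) over the other levels is at most
\[
 Q(\phi)=k-1+\frac{\phi+\theta_k}{\max(1-\phi-\theta_k,\ \phi)}.
\]
Put \(\phi_*=2g(1)/(q(1-\kappa))\) and
\[
 f=\frac1q\Big(q-2+\frac1{1-\theta-\min(\phi_*,(1-\theta)/2)}\Big).
\]
For \(\phi\le\phi_*\), the number \(Q(\phi)\) is at most \(k-2+2/(1-\theta_k)\). It is also at most
\(k-2+1/(1-\theta_k-\phi_*)\) when \(\phi_*\le(1-\theta)/2\). These bounds are convex in \(k\), so
comparison at \(k=1\) and \(k=q\) gives \(Q(\phi)\le fk\). For \(\phi\ge\phi_*\), all the gaps together
have length at most \(S/\phi_*+fkS\), since \(1/\phi+Q(\phi)\) decreases. Here
\(S/\phi_*\le\pi^2/(2N)\), and \(S/\phi_*\le B\) in an early window.

If \(J=2\), set aside the two least \(\phi_j\). The others are at least \((2-\theta_k)/3\), and
Lemma~\ref{lem:window} bounds the sum of their reciprocals by
\(k+3(\theta_k-1)_+/(2-\theta_k)\). This is at most \(fk\), where now
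\[
 f=1+\frac{3(\theta-1)_+}{q(2-\theta)} .
\]
In both cases the gaps have total length at most \(fkS\), apart from at most \(J\) exceptional
parts. In an early window each of these has length at most \(B\), and at most \(\pi^2/(2j)\). In a
late window each lowers \(\rho^2\) by at most \(11.7/j\).

\paragraph{Adding the windows.}
Let \(x=i/N\). In an early window, \(B\le\frac{\pi^2}{2qH}\int_y^{y+q/N}g\). If this interval
passes \(1-V\), we count the corresponding fraction of the exceptional parts in \(F\). The window
of level \(i-1\) has \(y+q/N\le x+2\kappa\). Hence the parts counted in \(F\) add up to at most \(F(x)\).
The remaining length, including the levels before \(n\), is at most
\begin{multline}\label{eq:Da}
 D_a(x)=w+c\min\{a,(x-x_0)_+\}\\
 +\frac{\pi^2}q\bigg(\frac J{2H}\int_{\eta+a}^{\min(x+2\kappa,\,1-V)}g(y)\,dy
 +\frac f{1-\kappa}\int_{\eta+a}^xg(y+\kappa)\,dy\bigg),
\end{multline}
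where an integral with reversed limits counts as zero.

For \(k=1,2,3\), the value \(D_a(x_k)\) is an explicit piecewise rational function of
\(a\in[0,1-\eta]\), and its maximum is below \(d_k\). For \(q=2,3,4\) the maxima at \(x_2\) are about
\(0.382\), \(0.395\) and \(0.363\). Those at \(x_3\) are about \(0.404\), \(0.427\) and \(0.398\), attained
near \(a=0.06\), \(0.07\) and \(0.08\). For \(q=5,8,17\), the first entries of the other columns, the
maxima at \(x_3\) are about \(0.362\), \(0.298\) and \(0.29\).

From \(x_0\) to \(x_0+a\), the function \(D_a\) follows the line \(w+c(x-x_0)\) and stays below \(d\).
After that it is convex between consecutive nodes. Thus \(D_a\le d\) everywhere, and
\eqref{eq:dF} proves \eqref{eq:claim}.

\subsection{Larger denominators}

For \(q\ge22\) we do not need Lemmas~\ref{lem:window} and~\ref{lem:loss}. Call a level \(j\ge n_0\)
\emph{critical} if \(\varepsilon_j\le1.047\varepsilon\). At critical levels we use
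Lemma~\ref{lem:gap}. At any other level, \eqref{eq:LPsi} gives \(b<u_j(1-u_j)\). Whenever
\(u(2\xi-u)>b\), Lemma~\ref{lem:angle} and \eqref{eq:loss} give \(\Delta_j\le2\pi^2\xi^2/L\). Let
\(\xi=u\) decrease to \(\sqrt b\) if \(b<u_j^2\). Otherwise take \(u=u_j\) and let \(\xi\) decrease to
\((b+u^2)/(2u)\). In the limit \(\xi^2\le b+b^2/(4u_j^2)\), so
\begin{equation}\label{eq:large}
 \Delta_j\le19.8\,\varepsilon j+5.2\,T_j,\qquad T_j=\varepsilon^2j^3/u_j^2 .
\end{equation}

Apply \eqref{eq:lattice} with \(\ell=j\) and \(k\) nearest to \(jt\), and call \(c\) the \emph{type} of
\(j\). Levels of one type are congruent modulo \(q\). The largest of type \(0\) is \(M\), and the
largest of type \(-1\) is \(s\). Lemma~\ref{lem:farey}(a) gives
\begin{equation}\label{eq:type}
 u_j\ge\varepsilon\,|cs^2+(j+cs)M| .
\end{equation}
For \(c\ne0,-1\) and \(\zeta=j/\mu\) it follows that \(\varepsilon j^2/u_j\le\zeta^2/|2c+\zeta|\). We will
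use
\begin{equation}\label{eq:sum}
 \sum_{c\ne0,-1}\frac1{(2c+\zeta)^2}=\frac{\pi^2}{4\sin^2(\pi\zeta/2)}-\frac1{\zeta^2}-\frac1{(2-\zeta)^2}
 \le0.491\qquad(\tfrac12\le\zeta\le\tfrac32).
\end{equation}

For \(c=-m\le-2\) we also have \(\varepsilon j^2/u_j\le0.9\). Indeed, \(j<q+s\) forces
\(ms-j\ge(m-1)q\), and so \(y=s/j>m/(2m-1)\). By \eqref{eq:type},
\(u_j/(\varepsilon j^2)\ge my^2+(my-1)M/j\). For \(m\ge3\) use \(M>j/2\), and for \(m=2\) use
\(M>j-q\ge2(j-s)\). In both cases the right side is at least \(10/9\).

Since \(\varepsilon j^2<0.03\), these bounds show that a critical level has type \(0\) or \(-1\), with
one possible exception. If \(q>N/3\), there may be one of type \(1\), with \(j\ge0.95N\). For type \(0\)
we have \(\varepsilon_j\ge\varepsilon M/j\), and for type \(-1\) we have
\(\varepsilon_j\ge\varepsilon(s/j)^2\). So critical levels of these types satisfy \(j\ge0.955M\) and
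\(j\ge0.977s\), respectively. In particular all critical levels exceed \(140\).

\paragraph{The range \(22\le q\le N/3\).}
Take \(\mu=N-q\), so that \(w<0.007\). The levels \(M\), \(s\) and the other critical levels contribute
at most
\[
 F=23.4/\mu+0.83/q ,
\]
and nothing while \(i<0.955\mu\). Put \(\zeta=i/\mu\) and \(\zeta_1=\min(1,(i+q)/\mu)\). For the
remaining levels of types \(0\) and \(-1\), \eqref{eq:type} and \(M\ge2s/3\) give \(T_j\le j/M^2\) and
\(T_j\le((j/s)^4+0.01)/s\). Compare each sum in \eqref{eq:large} with an integral from \(n_0\).
Replacing the lower limits \(n_0/M\) and \(n_0/s\) by \(0.665\) costs at most \(3/N\). So we may take
\(d=0.008\) for \(\zeta<0.665\), and otherwise
\begin{multline*}
 d=0.02+\frac{2.56\zeta^3}\mu+\frac1q\big(4.95(\zeta^2-0.44)+0.64(\zeta^4-0.19)\\
 +2.6(\zeta_1^2-0.44)+1.04(\zeta_1^5-0.13)\big).
\end{multline*}
Suppose that \(\max(22,300q/N)\in[Q_1,Q_2]\). At fixed \(x=i/N\), we only increase \(d\) and \(F\) by
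replacing \(1/q\), \(q/N\) and \(1/\mu\) with \(1/Q_1\), \(Q_2/300\) and \(1/(300-Q_2)\). The resulting
functions \(R=(1-d)^2-F\) have \(R(1)>0.3\), \(\int_0^1R>0.8\), and the following bounds.
\[
\begin{array}{l|cccccc}
 Q_1,\,Q_2&22,\,23&23,\,26&26,\,33&33,\,50&50,\,75&75,\,100\\\hline
 \mathcal A(1)\le&0.175&0.175&0.165&0.16&0.145&0.15
\end{array}
\]
They are admissible, and \eqref{eq:claim} follows from \eqref{eq:dF}.

\paragraph{The range \(q>N/3\).}
Take \(\mu=\max(q,N-q)\). Then \(\varepsilon\le4/N^3\), \(w<0.004\) and \(n_0>0.332N\). Each type has at
most two levels in \([n_0,N]\). If it has two, the smaller is at most \(\mu\) and the larger exceeds
\(0.77N\). Let \(x=i/N\), and put
\[
 \Gamma(\zeta)=\min(0.492\zeta^3,\ 0.54+0.331\zeta^3).
\]
Take the largest level before \(i\) of each type \(c\ne0,-1\). Together these give
\(\sum T_j\le2\Gamma(2x)/N\). This follows from \eqref{eq:sum}, with the bound \(0.9\) used for
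\(c=-2\). The smaller levels add at most \(0.47\cdot2/N\). So we may take \(d=0.004\) for \(x<0.332\),
and otherwise
\[
 d(x)=0.004+0.132(x^2-0.11)+0.0347\big(\Gamma(2x)+0.47\cdot\mathbf 1_{x\ge0.77}\big).
\]
We count the terms \(5.2T_j\) of types \(0\) and \(-1\), and the critical gaps, in
\[
 F(x)=0.034\cdot\mathbf 1_{x\ge0.332}+0.106\cdot\mathbf 1_{x\ge0.5}+0.042\cdot\mathbf 1_{x\ge0.95}.
\]
To justify this, note that \(R=(1-d)^2-F\) has \(\mathcal A(0.57)<0.05\). By Lemma~\ref{lem:gap} or
\eqref{eq:large}, each of \(M\) and \(s\) therefore contributes at most \(20.8/N\). A smaller level of
type \(0\) occurs only if \(M=2q\ge0.798N\). It contributes at most \(6.52/N\), and \(M\) then
contributes at most \(14.67/N\). A smaller level of type \(-1\) contributes at most \(3.1/N\), and \(s\)
then contributes at most \(15.2/N\). The total is at most \(42/N\le0.14\), of which at most \(0.034\)
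occurs before \(N/2\). The last term of \(F\) covers the critical level of type \(1\).

This function \(R\) has \(R(1)>0.38\), \(\mathcal A(1)<0.165\) and \(\int_0^1R>0.787\). It is
admissible, and again \eqref{eq:claim} follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \(z\in D_N\setminus U_N\). In every case we have found an admissible \(R\) satisfying
\eqref{eq:claim}. The hypotheses of Lemma~\ref{lem:gap} therefore hold with \(h=N\), whereas its
conclusion requires \(h<N\). Hence \(D_N\subseteq U_N\), and the cyclic shifts give the reverse
inclusion.
\end{proof}

\end{document}
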